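\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
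\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\divis}{div}

\begin{document}

\title[The Jacobians in two-cover descent]{The Jacobians in two-cover descent, up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hast showed that the genus 5 curves arising in two-cover descent on a genus 2 curve with a rational Weierstrass point have Jacobians isogenous to restrictions of scalars of elliptic curves. We determine these Jacobians up to isomorphism over the ground field, with their polarizations, and we do so for hyperelliptic curves of every genus, with or without a rational Weierstrass point. We also prove a converse in every genus: under explicit genericity conditions, the covering curve is the only curve whose Jacobian lies in the given isogeny class. In Hast's setting we list all members of a generic isogeny class, and we express the 2-Selmer rank of the elliptic curve through a descent over the sextic resolvent algebra, in place of the usual algebra of degree 15.
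\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}
Let $C\colon y^2=f(x)$ be a hyperelliptic curve of genus at least two over a number field $k$. Faltings \cite{Faltings} proved that $C(k)$ is finite. To find this set in practice, one often lifts its points to a finite collection of covering curves and then studies the Jacobians of those curves. It is therefore useful to know these Jacobians as precisely as possible.

When $C$ has genus $2$ and a rational Weierstrass point, Hast \cite{Hast} carries out this descent with a family of genus $5$ curves $Z_\delta$. His main structural result \cite[Thm.~4.4]{Hast} is that $\Jac(Z_\delta)$ is isogenous to the restriction of scalars of an explicit elliptic curve over a quintic algebra. In this paper we pass from the isogeny class to the isomorphism class, in every genus, and we ask how much the isogeny class remembers.

The curves in question are attached to a monic separable polynomial $F$ of degree $d\geq5$, with set of roots $\Omega$, and to a unit $\delta$ of $B=k[X]/\langle F\rangle$. Over a separable closure they are given by
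\[
Z_\delta\colon\quad \delta_\omega\xi_\omega^2=x-\omega z\qquad(\omega\in\Omega),
\]
and they have genus $g=2^{d-3}(d-4)+1$. For even $d$ they are the two-covers of Bruin and Stoll \cite{BS}, and for $d=5$ they are Hast's curves. Each subset $S\subseteq\Omega$ of even size at least $4$ gives a quotient $D_S$ of $Z_\delta$, which is a double cover of the line branched at $S$. The product $A=\prod_S\Jac(D_S)$ is defined over $k$, where it is a product of restrictions of scalars.

The quotients $D_S$ were studied by Bruin and Flynn \cite{BF}, and the isogeny between $\Jac(Z_\delta)$ and $A$ is known; see Carvacho, Hidalgo, and Quispe \cite{CHQ}. Auffarth, Lucchini Arteche, and Rojas \cite{ALR} computed the induced polarizations over an algebraically closed field. Their result gives an isogeny $\iota\colon A\to\Jac(Z_\delta)$ of degree $2^{(d-4)g}$, which accounts for the degree $32$ observed numerically in \cite[Rem.~4.5]{Hast}. Over $\CC$, generators of the period lattice were given by Torres-Nova \cite{TN}. For $d=5$ and $F$ split over $k$, Stoll \cite[\S2]{Stoll} describes the $2$-torsion that comes from the five elliptic quotients and uses it for descent on the curve. We claim no novelty for the kernel of $\iota$ in that case.

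Our first result, Theorem~\ref{thm:main}, determines $K=\ker\iota$ as a Galois-stable subgroup of $A$, for all $d$ and $\delta$ and over any field of characteristic other than $2$. This determines the polarized Jacobian $\Jac(Z_\delta)=A/K$ over $k$. Up to sign changes, $K$ is generated by one point of order $2^{d-4}$ for each pair of roots. This point is specified by its reduction at a place where the two roots collide. We obtain
\begin{equation}
\label{eqn:hn}
K\cong\bigoplus_{j=1}^{d-4}(\ZZ/2^j\ZZ)^{h_{j+2}},\qquad h_n=\frac{(n-1)(d-1-n)}{d-1}\binom dn,
\end{equation}
and we describe each Galois module $K[2^{i+1}]/K[2^i]$ in terms of subsets of $\Omega$.

Our second result, Theorem~\ref{thm:converse}, is a converse to Hast's theorem, again for every $d$. Suppose that $F$ has Galois group $S_d$, that $\delta$ satisfies a mild ramification condition, and that the elliptic factors of $A$ have no rational isogeny of odd prime degree. Then \emph{every curve over $k$ whose Jacobian is $k$-isogenous to $A$ is isomorphic to $Z_\delta$}. The ramification condition alone implies that $\iota$ has the least possible degree, and it lets us compute the torsion subgroup of $\Jac(Z_\delta)(k)$.

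Our remaining results concern Hast's case $d=5$, where $A=\Res^B_kE$ for an elliptic curve $E$. Here $K$ is governed by the sextic resolvent algebra $M$ of $F$. For generic $F$ and $\delta$, we show that the isogeny class of $\Jac(Z_\delta)$ has exactly four members for each member of the isogeny class of $E$ (Theorem~\ref{thm:class}). We also give an exact formula for the $2$-Selmer rank of $E$ in terms of a descent over $M$ (Theorem~\ref{thm:selmer}). This bears on the bottleneck identified in \cite[\S5]{Hast}, which is the unconditional computation of a class group in degree $15$.

The converse theorem is false if all its hypotheses are dropped (Example~\ref{ex:counter}). We enumerate the full isogeny class only for $d=5$, and we have not implemented the descent.

Section~\ref{section:curves} introduces the curves and recalls the isogeny. In section~\ref{section:cycles} we construct points of its kernel, and in section~\ref{section:jacobian} we prove that they generate it. Section~\ref{section:converse} contains the converse theorem, section~\ref{section:sextic} treats $d=5$, and section~\ref{section:examples} gives examples.

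\section{Two-covers and their hyperelliptic quotients}
\label{section:curves}
Let $k$ be a field of characteristic other than $2$, with separable closure $k^s$, and put $\Gamma=\Gal(k^s/k)$. Let $F\in k[X]$ be monic and separable of degree $d\geq5$, with set of roots $\Omega\subset k^s$ and Galois group $\Gal(F)\subseteq\Sym(\Omega)$. Let $B=k[X]/\langle F\rangle$, and write $\xi_\omega$ for the value of $\xi\in B\otimes k^s$ at $\omega\in\Omega$.

For $\delta\in B^*$, let $Z_\delta\subset\proj(B)$ be defined by the condition that $\delta\xi^2$ has the form $x-zX$. This imposes $d-2$ quadratic equations, and $x$ and $z$ are quadratic forms in $\xi$. At most one coordinate $\xi_\omega$ vanishes at any point, so $Z_\delta$ is a smooth complete intersection curve by the Jacobian criterion.

Over $k^s$, the map $(x:z)\colon Z_\delta\to\proj^1$ is the maximal abelian cover of exponent $2$ unramified outside $\Omega$. Its group is $G=\{\pm1\}^\Omega/\{\pm1\}$, generated by the involutions $\sigma_\omega$ that negate a single coordinate $\xi_\omega$. Each $\sigma_\omega$ has $2^{d-2}$ fixed points, and the other nontrivial elements of $G$ have none. Hence $Z_\delta$ has genus $g=2^{d-3}(d-4)+1$. We write $J=\Jac(Z_\delta)$.

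For a nonempty subset $S\subseteq\Omega$ of even size, put $\delta_S=\prod_{\omega\in S}\delta_\omega$ and define
\[
D_S\colon\ \delta_Sy^2=\prod_{\omega\in S}(x-\omega z),\qquad
\varphi_S\colon Z_\delta\to D_S,\quad \xi\mapsto\Bigl(x:\prod_{\omega\in S}\xi_\omega:z\Bigr).
\]
Both are defined over the field of definition $k_S$ of $S$. The map $\varphi_S$ is the quotient by the kernel of the character $\chi_S$ of $G$ with $\chi_S(\sigma_\omega)=-1$ exactly for $\omega\in S$. Every nontrivial character of $G$ is of this form, and $G$ acts on $J_S=\Jac(D_S)$ through $\chi_S$.

For $a,b\in S$, let $[a-b]\in J_S[2]$ be the difference of the corresponding ramification points of $D_S\to\proj^1$. These classes identify $J_S[2]$ with the group of even subsets of $S$ modulo $S$. Finally, let
\[
A=\prod_{|S|\geq4}J_S,
\]
with the product polarization. Since $\Gamma$ permutes the factors, $A$ is defined over $k$. It is the product of the varieties $\Res^{k_S}_kJ_S$, with $S$ running through representatives of the Galois orbits.

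\begin{remark}
If $d$ is even, $f=cF$, and $cN_{B/k}(\delta)$ is a square, then $D_\Omega\cong C$, and $\varphi_\Omega$ is a two-cover as in \cite{BS}. If instead $f=c(X-\alpha)F$ has degree $6$, then the curve with parameter $\delta$ in \cite{Hast} is our $Z_{\delta/(\alpha-X)}$, as the proof of \cite[Thm.~3.1]{Hast} shows. The five curves $D_S$ are then the genus one curves of \cite[Thm.~4.1]{Hast}.
\end{remark}

The next proposition is essentially \cite[Thm.~4.1]{ALR}. We include the short proof.

\begin{proposition}
\label{prop:isogeny}
There are dual $k$-isogenies $\iota\colon A\to J$ and $\Psi\colon J\to A$ such that
\[
2\iota=\sum_S\varphi_S^*,\qquad 2\Psi=(\varphi_{S*})_S,\qquad \iota\Psi=2^{d-4},\qquad \Psi\iota=2^{d-4}.
\]
Both have degree $2^{(d-4)g}$, and the canonical polarization of $J$ pulls back under $\iota$ to $2^{d-4}$ times that of $A$.
\end{proposition}
\begin{proof}
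The pullback of $[a-b]$ under $\varphi_S$ is the class of $\divis(\xi_a/\xi_b)$. Thus $\sum\varphi_S^*$ kills $A[2]$, so it equals $2\iota$ for a homomorphism $\iota$ defined over $k$. Let $\Psi$ be the dual of $\iota$.

Since $Z_\delta/G$ has genus zero, $\sum_{\sigma\in G}\sigma=0$ on $J$. Hence
\[
\varphi_S^*\varphi_{S*}=\sum_{\sigma\in\ker\chi_S}\sigma=\frac12\sum_{\sigma\in G}\chi_S(\sigma)\sigma .
\]
The right side vanishes for the trivial character and for $|S|=2$. Summing over all characters gives $4\iota\Psi=|G|/2=2^{d-2}$. The other assertions follow, because $\dim A=\sum_S(|S|/2-1)=g$.
\end{proof}

For $d=5$, the map in \cite[Thm.~4.4]{Hast} is $2\Psi$. From now on we write
\[
K=\ker\iota,\qquad T=T_2A=\bigoplus_ST_2J_S,\qquad \Lambda=\Psi(T_2J)\subseteq T .
\]
The group $K$ is maximal isotropic in $A[2^{d-4}]=T/2^{d-4}T$, and it equals $\Psi(J[2^{d-4}])$. Thus
\begin{equation}
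\label{eqn:lattice}
K=\Lambda/2^{d-4}T,\qquad [T:\Lambda]=2^{(d-4)g}.
\end{equation}

\section{Vanishing cycles}
\label{section:cycles}
In this section we construct elements of $\Lambda$. A square root of $\delta$ in $B\otimes k^s$ identifies the curves $Z_\delta$ and $D_S$, and the maps between them, with their untwisted versions over $k^s$. We fix such a square root, and so assume in this section that $\delta=1$.

For $I\subseteq\Omega$ and distinct $a,b\in I$, let $v_{I,a,b}\in A[2]$ be the point whose $S$-component is $[a-b]$ if $S\supseteq I$ and is zero otherwise. We abbreviate $v_{\{a,b\},a,b}$ to $v_{ab}$.

A \emph{nodal place} for $\{a,b\}$ is a valuation of $k^s$, discrete on $k$ and of residue characteristic other than $2$, at which the roots of $F$ are integral and $a\equiv b$ is the only congruence between distinct roots. Fix such a place, and let $O\subset k^s$ be the strict henselization of its valuation ring in $k(\Omega)$. For each $\omega\neq a,b$, choose a square root $r_\omega$ of $\bar a-\bar\omega$ in the residue field.

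Suppose that $a,b\in S$ and $|S|\geq4$. The equation of $D_S$ defines a model over $O$ whose special fiber is irreducible with one node. The two branches at the node are given by
\[
\frac{y}{x-\bar a}=\pm\prod_{\omega\in S\setminus\{a,b\}}r_\omega\qquad(z=1).
\]
For a nonzero element $u$ of the residue field, take the trivial line bundle on the normalization and glue its fibers by $u$, from the negative branch to the positive one. This identifies $\Gm$ with the toric part of $\Pic^0$ of the special fiber.

The relative $\Pic^0$ of a semistable curve is smooth and separated \cite[\S9.4, Thm.~1]{BLR}, and multiplication by $2$ on it is \'etale. So a point of $2$-power order on the special fiber lifts uniquely to a section of the same order over $O$. We obtain homomorphisms $Q_S\colon\mu_{2^\infty}\to J_S(k^s)$. Put $Q_S=0$ if $S\not\supseteq\{a,b\}$, and let $Q=(Q_S)_S\colon\mu_{2^\infty}\to A(k^s)$.

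\begin{proposition}
\label{prop:cycle}
We have $Q(\mu_{2^{d-4}})\subseteq K$ and $Q(-1)=v_{ab}$.
\end{proposition}
\begin{proof}
The equations of $Z_1$ define a complete intersection over $O$, and the maps $\varphi_S$ extend to this model. On the special fiber we have $\xi_a^2=\xi_b^2$. So this fiber is the union of two curves $Z^\pm$, lying in the hyperplanes $\xi_b=\pm\xi_a$. Each is a copy of the smooth curve attached to the $d-1$ distinct residues of the roots. They meet transversally at the points with $\xi_a=0$. After scaling, these nodes are given by $\xi_\omega=\epsilon_\omega r_\omega$ for $\omega\neq a,b$, where $\epsilon$ runs through the group $\{\pm1\}^{\Omega\setminus\{a,b\}}/\{\pm1\}$ of order $2^{d-3}$.

Let $a,b\in S$, and put $\epsilon_S=\prod_{\omega\in S\setminus\{a,b\}}\epsilon_\omega$. On $Z^\pm$ we have $y/(x-\bar a)=\pm\prod_{\omega\in S\setminus\{a,b\}}\xi_\omega$. At the node $\epsilon$, therefore, $Z^+$ maps to the branch of sign $\epsilon_S$ and $Z^-$ maps to the other branch. Thus the reduction of $\varphi_S^*Q_S(u)$ is obtained by gluing the trivial bundles on $Z^-$ and $Z^+$, with constant $u^{\epsilon_S}$ at the node $\epsilon$.

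As $S$ varies, $\epsilon\mapsto\epsilon_S$ runs once through the nontrivial characters of the group of nodes. Hence
\[
\sum_S\epsilon_S=\begin{cases}2^{d-3}-1&\text{if }\epsilon=1,\\-1&\text{otherwise.}\end{cases}
\]
If $u^{2^{d-3}}=1$, the reduction of $\sum_S\varphi_S^*Q_S(u)$ therefore has gluing constant $u^{-1}$ at every node, and so it is trivial. By uniqueness of torsion lifts, $\iota Q(u^2)=\sum_S\varphi_S^*Q_S(u)=0$. This proves the first assertion.

For the second, write the equation of $D_S$ as $y^2=q_1q_2$ with $q_1=(x-az)(x-bz)$. The forms $q_1$ and $q_2$ have no common zero on the model, so the equations $y_1^2=q_1$, $y_2^2=q_2$, $y=y_1y_2$ define an \'etale double cover of it. The associated line bundle of order $2$ is $[a-b]\neq0$ on the generic fiber. It is trivial on the normalization of the special fiber, where $q_1$ is a square. Its reduction is thus a point of $\Gm[2]$, and this point is nontrivial by uniqueness of lifts. Hence $Q_S(-1)=[a-b]$.
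\end{proof}

Let $\lambda\in T$ be the image under $Q$ of a generator of $\ZZ_2(1)$. By Proposition~\ref{prop:cycle} and \eqref{eqn:lattice},
\begin{equation}
\label{eqn:cycle}
\lambda\in\Lambda,\qquad \lambda_S=0\text{ unless }a,b\in S,\qquad \lambda\equiv v_{ab}\pmod{2T}.
\end{equation}

A given polynomial need not have nodal places, but the polynomial with indeterminate roots $\omega_1,\dots,\omega_d$ has one for every pair, over $\QQ(\omega_1,\dots,\omega_d)$. All our curves are smooth over the ring $\ZZ[\frac12,\omega_i,(\omega_i-\omega_j)^{-1}]$, so the $2$-power torsion of their Jacobians is \'etale over it. Specialization therefore identifies the Tate modules for this polynomial with those for any $F$ over any $k$. It respects the maps $\varphi_S^*$ and the classes $[a-b]$, so it preserves \eqref{eqn:cycle}.

\begin{definition}
A \emph{vanishing cycle} for $\{a,b\}$ is an element $\lambda\in T$ constructed as above, either from a nodal place of $k^s$ or by specialization from the polynomial with indeterminate roots.
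\end{definition}

Thus vanishing cycles always exist. We shall use no property of them other than \eqref{eqn:cycle}.

\begin{remark}
Over $\CC$ one can use loops instead, as in \cite{TN}. Let $p$ be a path on $Z_\delta$ from a point above $b$ to a point above $a$. Then $(1-\sigma_a)(1-\sigma_b)p$ is a cycle. Its image under $\Psi$ has $S$-component $(1-\sigma_a)\varphi_S(p)$ if $a,b\in S$, and zero otherwise, so it satisfies \eqref{eqn:cycle}.
\end{remark}

\section{The Jacobian up to isomorphism}
\label{section:jacobian}
We now show that the vanishing cycles and their translates under $G$ generate $\Lambda$. The proof compares indices, using a filtration of $A[2]$ that is built from Reed--Muller codes \cite[Ch.~13]{MS}.

Let $V_n\subseteq A[2]$ be the span of the points $v_{I,a,b}$ with $|I|\leq n$, so that $V_1=0$. The description of $J_S[2]$ by subsets gives an action of $\Sym(\Omega)$ on $A[2]$. The group $\Gamma$ acts through it, and each $V_n$ is a submodule. Recall the numbers $h_n$ from \eqref{eqn:hn}.

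\begin{lemma}
\label{lem:filtration}
We have $V_{d-2}=A[2]$. For $2\leq n\leq d-2$, the module $V_n/V_{n-1}$ has dimension $h_n$. Its composition factors are those of the reduction modulo $2$ of the irreducible representation of $S_d$ with partition $(d-n,2,1^{n-2})$.
\end{lemma}
\begin{proof}
The even subsets of $\Omega$ form an $\FF_2$-vector space of dimension $d-1$. Let $\Rcal$ be the ring of $\FF_2$-valued functions on this space, and let $\Rcal_n$ consist of the polynomial functions of degree at most $n$. Let $t_\omega$ be the linear function with $t_\omega(S)=1$ exactly when $\omega\in S$, and put $t_I=\prod_{\omega\in I}t_\omega$. Fix $c\in\Omega$. The monomials $t_I$ with $c\notin I$ and $|I|\leq n$ form a basis of $\Rcal_n$. Define
\[
\Ycal=\Bigl\{(y_\omega)\in\bigoplus_{\omega}t_\omega\Rcal:\sum_\omega y_\omega=0\Bigr\},\qquad
\Bcal=\{(t_\omega\rho)_\omega:\rho\in\Rcal\}.
\]
An element of $\Ycal$ assigns to each $S$ the even subset $\{\omega:y_\omega(S)=1\}$ of $S$. It lies in $\Bcal$ exactly when this subset is always $\emptyset$ or $S$. Hence $A[2]=\Ycal/\Bcal$. The point $v_{I,a,b}$ is represented by the vector $y_{I,a,b}$ that has $t_I$ in positions $a$ and $b$ and zero elsewhere.

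For $1\leq n\leq d-1$, let $\Ycal_n=\Ycal\cap\bigoplus_\omega t_\omega\Rcal_{n-1}$. We claim that $\Ycal_n$ has image $V_n$. It contains $y_{I,a,b}$ for $|I|\leq n$. Conversely, let $y\in\Ycal_n$, and write $y_c=t_c\rho$ with $\rho\in\Rcal_{n-1}$. Subtracting $(t_\omega)_\omega\in\Bcal$ if necessary, we may assume that $\rho$ has no constant term. For each monomial $t_I$ of $\rho$, choose $a\in I$ and subtract $y_{I\cup\{c\},a,c}$. This leaves $y_c=0$. Each remaining $y_\omega$ is a sum of basis monomials $t_I$ with $\omega\in I$ and $|I|\leq n$, and each monomial occurs for an even number of $\omega$. Thus $y$ is a sum of vectors $y_{I,a,b}$ with $|I|\le n$, which proves the claim.

The indicator function of $\emptyset$ has degree $d-1$ and is killed by every $t_\omega$. So each element of $\Bcal$ is $(t_\omega\rho)_\omega$ for some $\rho\in\Rcal_{d-2}$. If $\rho\neq0$, let $t_I$ be a monomial of top degree in $\rho$ and choose $\omega\notin I\cup\{c\}$. Then $t_\omega\rho$ has degree $\deg\rho+1$. It follows that $\Bcal\cap\Ycal_n\cong\Rcal_{n-1}$. We therefore have exact sequences of $\Sym(\Omega)$-modules
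\begin{gather*}
0\to\Rcal_{n-1}\to\Ycal_n\to V_n\to0,\\
0\to\Ycal_n\to\bigoplus_\omega t_\omega\Rcal_{n-1}\to\{\rho\in\Rcal_n:\rho(\emptyset)=0\}\to0 .
\end{gather*}

Let $U_d$ be $\FF_2^d$ modulo the constant vectors. Then $\Rcal_j/\Rcal_{j-1}\cong\bigwedge^jU_d$. The space $t_\omega\Rcal_j$ is that of polynomials of degree at most $j$ on the affine hyperplane $t_\omega=1$, so $t_\omega\Rcal_j/t_\omega\Rcal_{j-1}\cong\bigwedge^jU_{d-1}$. In the Grothendieck group we get, for $2\leq n\leq d-1$,
\[
[V_n/V_{n-1}]=\bigl[\Ind_{S_{d-1}}^{S_d}\textstyle\bigwedge^{n-1}U_{d-1}\bigr]-\bigl[\bigwedge^nU_d\bigr]-\bigl[\bigwedge^{n-1}U_d\bigr].
\]
The dimension is $d\binom{d-2}{n-1}-\binom dn=h_n$. As $h_{d-1}=0$ and $\Ycal_{d-1}=\Ycal$, we get $V_{d-2}=A[2]$. Finally, $\bigwedge^jU_d$ is a reduction of the representation with partition $(d-j,1^j)$, so the last assertion follows from the branching rule.
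\end{proof}

\begin{theorem}
\label{thm:main}
For each pair $\{a,b\}\subset\Omega$, choose a vanishing cycle $\lambda_{ab}$, and let $Q_{ab}$ be its image in $A[2^{d-4}]$.
\begin{enumerate}
\item The $\lambda_{ab}$ generate $\Lambda$ as a $\ZZ_2[G]$-module. Hence $\iota$ induces an isomorphism
\[
A\big/\bigl\langle\sigma Q_{ab}:\sigma\in G,\ \{a,b\}\subset\Omega\bigr\rangle\ \cong\ \Jac(Z_\delta)
\]
of principally polarized abelian varieties over $k$, where the left side carries the polarization that pulls back to $2^{d-4}$ times that of $A$.
\item The group $K(k^s)$ has the structure \eqref{eqn:hn}.
\item For $0\leq i\leq d-5$, multiplication by $2^i$ induces an isomorphism of Galois modules $K[2^{i+1}]/K[2^i]\cong V_{d-3-i}$. Thus $\iota$ is a composite of $d-4$ isogenies over $k$ with kernels $V_{d-3},V_{d-4},\dots,V_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $a,b\in I$, let $\lambda_{I,a,b}\in T$ agree with $\lambda_{ab}$ in the components with $S\supseteq I$ and vanish in the others. It reduces to $v_{I,a,b}$ modulo $2$. The operator $1-\sigma_\omega$ acts on $J_S$ as $2$ if $\omega\in S$ and as $0$ otherwise. So \eqref{eqn:cycle} gives
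\begin{equation}
\label{eqn:basis}
2^{|I|-2}\lambda_{I,a,b}=\prod_{\omega\in I\setminus\{a,b\}}(1-\sigma_\omega)\cdot\lambda_{ab}\in\Lambda .
\end{equation}

By Lemma~\ref{lem:filtration}, we can choose among the $v_{I,a,b}$ a basis of $A[2]$ adapted to the filtration $(V_n)$, with $h_n$ members having $|I|=n$ for $2\le n\le d-2$. By Nakayama's lemma, the corresponding $\lambda_{I,a,b}$ form a basis of $T$. The corresponding elements \eqref{eqn:basis} therefore span a sublattice of $\Lambda$ whose index in $T$ is $2^e$, where $e=\sum_n(n-2)h_n$.

Since $h_n=h_{d-n}$ and $\sum_nh_n=2g$, we have $e=(d-4)g$. By \eqref{eqn:lattice}, the sublattice is all of $\Lambda$. Together with Proposition~\ref{prop:isogeny}, this proves (1).

It also shows that $K=\Lambda/2^{d-4}T$ is a direct sum of cyclic groups, one of order $2^{d-2-|I|}$ for each chosen triple $(I,a,b)$. By the symmetry of $h_n$, this gives (2). When such a summand is nontrivial, its element of order $2$ is $v_{I,a,b}$. Hence $2^iK\cap A[2]=V_{d-3-i}$, which gives (3).
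\end{proof}

\begin{corollary}
\label{cor:one-point}
Suppose that $\Gal(F)$ is doubly transitive and that $F$ has a nodal place. Let $\zeta$ be a primitive $2^{d-4}$-th root of unity in its residue field. Then $K$ is generated by the images of the single point $Q(\zeta)$ under $G$ and $\Gamma$.
\end{corollary}
\begin{proof}
The lattice $\Lambda$ is stable under $\Gamma$. So the conjugates of one vanishing cycle provide elements satisfying \eqref{eqn:cycle} for all pairs.
\end{proof}

By a \emph{graph} on $\Omega$ we mean a set of two-element subsets of $\Omega$. Graphs form an $\FF_2$-vector space under symmetric difference.

\begin{corollary}
\label{cor:graphs}
The Galois module $J(k^s)^G$ is isomorphic to the group of graphs on $\Omega$ that have an even number of edges and even degree at every vertex. In particular, if $d\equiv1\pmod4$, then $J$ has a $k$-rational point of order $2$.
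\end{corollary}
\begin{proof}
Let $\mathfrak a$ be the augmentation ideal of $\ZZ_2[G]$. Clearly $\mathfrak a\Lambda\subseteq\Lambda\cap2T$. By the proof of Theorem~\ref{thm:main}, $\Lambda\cap2T$ is spanned by the elements $2\lambda_{ab}=(1-\sigma_a)\lambda_{ab}$ and the elements \eqref{eqn:basis} with $|I|\geq3$. So equality holds, and $\Lambda/\mathfrak a\Lambda\cong V_2$. The group $J(k^s)^G$ is killed by $|G|$, since $\sum\sigma=0$ on $J$. The Weil pairing therefore identifies it with the dual of $V_2$.

The generators of $V_2$ satisfy $\sum_{b\neq a}v_{ab}=0$ for each $a$, and also $\sum_{\{a,b\}}v_{ab}=0$. Indeed, in each component these sums give the subset $\emptyset$ or $S$. The first kind of relation spans a space of dimension $d-1$, consisting of bipartite graphs, so the relations together span a space of dimension $d$. Since $\binom d2-d=h_2$, there are no others. The dual of $V_2$ is the annihilator of these relations, which is the stated group. For $d\equiv1\pmod4$ it contains the complete graph.
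\end{proof}

For $d=5$ and $k=\CC$, a distinguished \'etale double cover of $Z_\delta$ already appears in the work of Varley \cite{Varley}.

\section{Recovering the curve from the isogeny class}
\label{section:converse}
In this section $k$ is a number field. The group $G$ need not consist of automorphisms defined over $k$, but ramification of $\delta$ makes it visible in the Galois representations of $A$.

Call a finite place $w$ of $k^s$ \emph{good} if $w\nmid2$ and the roots of $F$ are integral and pairwise incongruent at $w$. Such a place is unramified in $k(\Omega)$. Normalize it by $w(k^*)=\ZZ$, and put $\sigma(w)=\prod_\omega\sigma_\omega^{w(\delta_\omega)}\in G$.

\begin{definition}
We call $\delta$ \emph{strongly ramified} if, for every prime $\ell$, the elements $\sigma(w)$ with $w$ good and $w\nmid\ell$ generate $G$.
\end{definition}

If $F$ is irreducible, it suffices to have two good places, of different residue characteristics, at each of which exactly one $\delta_\omega$ has odd valuation. For example, $\delta=x_0-X$ is strongly ramified if $F(x_0)$ has odd positive valuation at two good places of different residue characteristics.

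\begin{lemma}
\label{lem:inertia}
If $w\nmid\ell$ is good, then some element of the inertia group at $w$ acts on $T_\ell A$ and $T_\ell J$ as $\sigma(w)$. Hence, if $\delta$ is strongly ramified, each $\sigma\in G$ acts on these modules as an element of $\Gamma$ that is trivial on $\ZZ_\ell(1)$.
\end{lemma}
\begin{proof}
The inertia group fixes $\Omega$ pointwise, and $D_S$ is the quadratic twist by $\delta_S$ of a curve with good reduction at $w$. So an inertia element that negates the square root of a uniformizer acts on $T_\ell J_S$ as $(-1)^{w(\delta_S)}=\chi_S(\sigma(w))$. The isogeny $\Psi$ commutes with $G$ and $\Gamma$, which gives the assertion for $J$.
\end{proof}

\begin{theorem}
\label{thm:minimal}
Suppose that $\delta$ is strongly ramified.
\begin{enumerate}
\item Every $k$-homomorphism $J\to A$ factors through $\Psi$. In particular, the least degree of a $k$-isogeny between $J$ and $A$ is $2^{(d-4)g}$.
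\item The torsion subgroup of $J(k)$ is isomorphic to the group of $\Gal(F)$-invariant graphs on $\Omega$ with an even number of edges and all degrees even. If $\Gal(F)$ is doubly transitive, it has order $2$ for $d\equiv1\pmod4$ and is trivial otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Write a given homomorphism as $\beta\Psi$ with $\beta\in\End_k(A)[\frac12]$. By Lemma~\ref{lem:inertia}, $\beta$ commutes with $G$, so it preserves each factor $J_S$. The projection of $\Lambda$ to $T_2J_S$ is surjective, because the classes $[a-b]$ generate $J_S[2]$. Thus $\beta\Lambda\subseteq T$ implies $\beta T\subseteq T$, and $\beta\in\End_k(A)$. Isogenies $A\to J$ are handled by duality. This proves (1).

By Lemma~\ref{lem:inertia}, every rational point of prime-power order is fixed by $G$. So (2) follows from Corollary~\ref{cor:graphs}.
\end{proof}

\begin{theorem}
\label{thm:converse}
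Suppose that $\Gal(F)=\Sym(\Omega)$ and that $\delta$ is strongly ramified. Suppose also that for $|S|=4$ the elliptic curve $J_S$ has no isogeny of odd prime degree over $k_S$. Let $Z'$ be a smooth projective geometrically integral curve over $k$ whose Jacobian $J'$ is $k$-isogenous to $A$. Then $Z'\cong Z_\delta$ over $k$.
\end{theorem}
\begin{proof}
We first construct an action of $G$ on $Z'$. A $k$-isogeny $J\to J'$ embeds $G$ in $\End(J'_{k^s})\otimes\QQ$, compatibly with $\Gamma$. By Lemma~\ref{lem:inertia}, $G$ preserves every lattice $T_\ell J'$ and its Weil pairing. So $G$ consists of automorphisms of the polarized Jacobian $J'_{k^s}$.

By Torelli's theorem \cite[Thm.~12.1]{MilneJV}, one of $\pm\sigma_\omega$ is induced by an automorphism of $Z'_{k^s}$. The Lefschetz formula says that a nontrivial automorphism of a curve with $N$ fixed points has trace $2-N$ on the Tate module. Applying it to $Z_\delta$, we find that $-\sigma_\omega$ has trace $2^{d-2}-2$. This lies strictly between $2$ and $2g$, so $-\sigma_\omega$ is not induced by an automorphism of $Z'$. Hence $\sigma_\omega$ is. Automorphisms of $Z'$ act faithfully on $J'$, so we obtain an action of $G$ on $Z'_{k^s}$.

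By the Lefschetz formula again, each $\sigma_\omega$ has $2^{d-2}$ fixed points on $Z'$, and the other nontrivial elements have none. The fixed points of $\sigma_\omega$ thus form one orbit, lying over a point $\omega'$ of $Y'=Z'/G$. The curve $Y'$ is defined over $k$, and $\omega\mapsto\omega'$ is $\Gamma$-equivariant. As $G$ has no invariants in $T_\ell J'$, the genus of $Y'$ is zero. Comparing degrees, we see that $Z'\to Y'$ is geometrically the maximal abelian cover of exponent $2$ unramified outside the points $\omega'$.

Next we recover the branch points. Let $|S|=4$, and let $J'_S$ be the Jacobian of $Z'/\ker\chi_S$. It is $k_S$-isogenous to $J_S$, since both are isogenous to the $\chi_S$-isotypic part of $J$. The absolute Galois group of $k_S$ permutes the nonzero points of $J_S[2]$ through the full group $S_3$. So $J_S$ has no $k_S$-isogeny of any prime degree, and there is a $k_S$-isomorphism $\beta_S\colon J_S\to J'_S$.

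The three points of order $2$ have distinct stabilizers, so $\beta_S[a-b]=[a'-b']$. The cross-ratio of an ordering of $S$ is the Legendre parameter of $J_S$ with the corresponding ordering of these points. Thus $\omega\mapsto\omega'$ preserves all cross-ratios, and it extends to a unique isomorphism $\proj^1\to Y'$. By uniqueness, this is defined over $k$. It lifts to a $G$-equivariant isomorphism $\psi\colon Z_\delta\to Z'$ over $k^s$.

It remains to show that the cocycle $c(\gamma)=\psi^{-1}\circ\gamma(\psi)\in G$ is a coboundary. For $|S|=4$, the isomorphism $J_S\to J'_S$ induced by $\psi$ agrees with $\beta_S$ on $2$-torsion. So it equals $\pm\beta_S$ and is defined over $k_S$. Therefore
\begin{equation}
\label{eqn:cocycle}
\chi_S(c(\gamma))=1\qquad\text{whenever }|S|=4\text{ and }\gamma S=S .
\end{equation}
Since $d\geq5$, these $\chi_S$ generate the character group of $G$. Hence $c$ factors through $\Sym(\Omega)$.

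For a transposition $\gamma=(a\,b)$, write $c(\gamma)=\prod\sigma_\omega^{u_\omega}$ with $u_\omega\in\FF_2$. By \eqref{eqn:cocycle}, we have $u_a+u_b=u_p+u_q$ for all distinct $p,q\notin\{a,b\}$. There are at least three such roots, so $u_a=u_b$ and all the other $u_p$ are equal. Thus $c(\gamma)\in\{1,\sigma_a\sigma_b\}$.

Now number the roots $1,\dots,d$, and choose $s_i\in\FF_2$ successively so that $c((i\ i{+}1))=(\sigma_i\sigma_{i+1})^{s_i+s_{i+1}}$. Then $c$ agrees with the coboundary of $\prod\sigma_i^{s_i}$ on a set of generators of $\Sym(\Omega)$, and hence everywhere.
\end{proof}

\section{Genus 5 curves and the sextic resolvent}
\label{section:sextic}
We now take $d=5$, as in \cite{Hast}. The five curves $E_\omega=J_{\Omega\setminus\{\omega\}}$ form an elliptic curve $E$ over $B$, and $A=\Res^B_kE$.

A double transposition $\tau=(a\,b)(c\,e)$ of $\Omega$ fixes one root $\omega$, and it determines the point $P_\tau=[a-b]$ of $E_\omega[2]\subset A[2]$. In the classical model
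\[
E_\omega\colon\ y^2=\prod_{\tau\text{ fixing }\omega}(x-x_\tau),\qquad x_\tau=\delta_{\Omega\setminus\{\omega\}}(a+b)(c+e),
\]
this point is $(x_\tau,0)$. Let $L$ be the \'etale $k$-algebra of degree $15$ corresponding to the set of double transpositions. It is a cubic algebra over $B$.

Let $\Sigma$ be the set of the six dihedral subgroups of order $10$ in $\Sym(\Omega)$. The action of $\Sym(\Omega)$ on $\Sigma$ is the triply transitive action of $\mathrm{PGL}_2(\FF_5)$ on the projective line. Each $\Pi\in\Sigma$ contains five double transpositions, one fixing each root, and each double transposition lies in two members of $\Sigma$. Let $M$ be the \'etale algebra corresponding to $\Sigma$, which is the \emph{sextic resolvent} of $F$. Put $P_\Pi=\sum_{\tau\in\Pi}P_\tau\in A[2]$.

We need the following groups and maps. The usual $2$-descent identifies $H^1(k,A[2])$ with
\[
\Lcal(k)=\ker\bigl(N_{L/B}\colon L^*/L^{*2}\to B^*/B^{*2}\bigr),
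\]
by pairing with the points $P_\tau$. The Kummer map $\kappa\colon E(B)\to\Lcal(k)$ is then $(x,y)\mapsto(x-x_\tau)_\tau$, with the usual convention at $2$-torsion points. Define
\begin{gather*}
\Hcal(k)=\frac{\{(m,n)\in M^*\times k^*:N_{M/k}(m)=n^2\}}{\{(u^2,N_{M/k}(u)):u\in M^*\}},\\
\nu\colon\Lcal(k)\to\Hcal(k),\qquad l\mapsto\Bigl(\bigl(\textstyle\prod_{\tau\in\Pi}l_\tau\bigr)_\Pi,\ N_{L/k}(l)\Bigr).
\end{gather*}
Groups of pairs of this kind are used by Stoll and van Luijk \cite{SvL}.

\begin{theorem}
\label{thm:sextic}
Let $k$ be any field of characteristic other than $2$. The six points $P_\Pi$ generate $K$, and their only relation is $\sum P_\Pi=0$. Thus
\[
\Jac(Z_\delta)\cong(\Res^B_kE)/\langle P_\Pi:\Pi\in\Sigma\rangle,\qquad
\ker\Psi\cong K^\vee\cong\ker\bigl(N\colon\Res^M_k\mu_2\to\mu_2\bigr).
\]
Moreover $H^1(k,K^\vee)=\Hcal(k)$, and there is an exact sequence
\[
0\to K^\vee(k)\to\Jac(Z_\delta)(k)\xrightarrow{\ \Psi\ }E(B)\xrightarrow{\ \nu\kappa\ }\Hcal(k).
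\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $K=V_2$, a group of order $32$. Each $\Pi$ is the symmetry group of a pentagon with vertex set $\Omega$. If its vertices in cyclic order are $\omega,a,b,c,e$, then the sum of the points $v_{pq}$ over its sides $\{p,q\}$ has $E_\omega$-component
\[
[a-b]+[b-c]+[c-e]=[a-e].
\]
This is $P_\tau$ for the reflection $\tau$ that fixes $\omega$. Hence the sum is $P_\Pi$, and $P_\Pi\in K$.

By triple transitivity, the only proper nonzero $\Sym(\Omega)$-submodules of $\FF_2^\Sigma$ are the constant vectors and the vectors of even weight. The kernel of the map $\FF_2^\Sigma\to K$ contains the former, since each $\tau$ lies in two groups $\Pi$. It does not contain the latter, since the $P_\Pi$ are distinct. So the image has order $32$, which proves the first assertion.

The isogeny $\iota$ identifies $A[2]/K$ with $\ker\Psi$. As $K$ is maximal isotropic, pairing with the $P_\Pi$ identifies $A[2]/K$ with $K^\vee$, the norm one subgroup of $\Res^M_k\mu_2$. This is the kernel of the isogeny $u\mapsto(u^2,N(u))$ from $\Res^M_k\Gm$ onto the torus $N(m)=n^2$. Hilbert's Theorem 90 then gives $H^1(k,K^\vee)=\Hcal(k)$.

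The map $A[2]\to K^\vee$ is induced by the map of tori $s\mapsto u=(\prod_{\tau\in\Pi}s_\tau)_\Pi$. If $l=s^2$, then $(u^2,N(u))$ is the pair that defines $\nu(l)$. So the induced map on $H^1$ is $\nu$. Since $\Psi\iota=2$, the connecting homomorphism of $\Psi$ is $\nu\kappa$.
\end{proof}

Let $K_0\subset K$ be the subgroup of order $16$ generated by the points $P_\Pi+P_{\Pi'}$. Let $K_0^\perp\subset A[2]$ be its annihilator, of order $64$.

\begin{theorem}
\label{thm:class}
Let $k$ be a number field. Suppose that $\Gal(F)=S_5$ and that $\delta$ is strongly ramified. Every elliptic curve $E'$ that is $B$-isogenous to $E$ is so by an isogeny of odd degree, which identifies $(\Res^B_kE')[2]$ with $A[2]$. Up to isomorphism, the abelian varieties that are $k$-isogenous to $\Jac(Z_\delta)$ are exactly
\[
(\Res^B_kE')/N,\qquad N\in\{0,K_0,K,K_0^\perp\},
\]
and there are no repetitions in this list. Such a variety has a principal polarization over $k$ if and only if $N=0$ or $N=K$.
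\end{theorem}
\begin{proof}
The Galois image on $E[2]$ is $\mathrm{GL}_2(\FF_2)$. Hence $\End_B(E)=\ZZ$, and every cyclic $B$-isogeny from $E$ has odd degree.

We next find the submodules of $A[2]$. The module $K_0$ is simple, since an element of order $5$ acts nontrivially on it. By the description of the submodules of $\FF_2^\Sigma$, the only simple submodule of $K$ is $K_0$, and the only simple submodule of $A[2]/K$ is trivial. Since $A(k)[2]=E(B)[2]=0$, it follows that $K_0$ is the only simple submodule of $A[2]$. By duality, $K_0^\perp$ is its only maximal submodule.

Let $C_5\subset S_5$ be a subgroup of order $5$. It has no invariants in $K_0$ or in $A[2]/K_0^\perp$, so $K_0^\perp/K_0\cong A[2]^{C_5}\cong E_\omega[2]$. A $4$-cycle that normalizes $C_5$ and fixes $\omega$ acts nontrivially on this group. Thus $K$ is the only submodule strictly between $K_0$ and $K_0^\perp$. The proper submodules of $A[2]$ are therefore the four listed.

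An abelian variety $k$-isogenous to $A$ is given by $\Gamma$-stable lattices $\Lambda'_\ell\subset T_\ell A\otimes\QQ$, almost all equal to $T_\ell A$. They are $G$-stable by Lemma~\ref{lem:inertia}. Let $e_\omega$ be the projector of $A$ onto $E_\omega$. The lattices $\bigoplus_\omega e_\omega\Lambda'_\ell$ are the Tate modules of $A'=\Res^B_kE'$ for some $E'$ isogenous to $E$. Since $2e_\omega=1+\sigma_\omega$, we have $2T_\ell A'\subseteq\Lambda'_\ell\subseteq T_\ell A'$. So the variety is the quotient of $A'$ by a submodule of $A'[2]$. As $A'/A'[2]\cong A'$, it appears in the list.

By Lemma~\ref{lem:inertia}, every $k$-homomorphism from $A'$ to $A''=\Res^B_kE''$ commutes with the $e_\omega$. Thus $\Hom_k(A',A'')=\Hom_B(E',E'')=\ZZ\psi$, where $\psi$ is cyclic of odd degree. An isomorphism $A'/N'\to A''/N''$ is a rational multiple $q\psi$ that is invertible on $T_\ell$ for all odd $\ell$. This forces $\deg\psi=1$ and $q=\pm2^j$. Then $2^{10j}=|N'|/|N''|$, so $N'=N''$.

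Finally, a principal polarization of $A'/N$ pulls back to $n$ times that of $A'$ for some integer $n$, and then $|N|=n^5$. So $N=0$ or $N=K$. In the latter case, twice the polarization of $A'$ does descend to a principal one, because $K$ is maximal isotropic.
\end{proof}

We turn to descent. Let $k$ be a number field, and let $F$ and $\delta$ be arbitrary. For each place $v$ of $k$, put $W_v=\nu\kappa(E(B\otimes k_v))\subseteq\Hcal(k_v)$, and let
\[
\Sel^\Psi=\{\eta\in\Hcal(k):\eta_v\in W_v\text{ for all }v\}.
\]
Let $\mathcal S$ consist of the archimedean places, the places above $2$, and the places of bad reduction of $A$. For $v\notin\mathcal S$, the group $W_v$ is the unramified subgroup. So if $(m,n)\in\Sel^\Psi$, then $m$ has even valuation outside $\mathcal S$. Thus $\Sel^\Psi$ can be computed from the $\mathcal S$-class group and $\mathcal S$-units of $M$, together with local data. Put
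\[
t=\sum_{v\in\mathcal S}\bigl(\dim W_v-\dim K^\vee(k_v)\bigr),\qquad \Sel^\Psi_0=\Sel^\Psi\cap\,\nu(\Lcal(k)),
\]
where dimensions are over $\FF_2$.

For $\eta\in\Sel^\Psi_0$ and $\eta'\in\Sel^\Psi$, choose $l\in\Lcal(k)$ with $\nu(l)=\eta$, and choose local points $R'_v$ with $\nu\kappa(R'_v)=\eta'_v$. Set
\[
\langle\eta,\eta'\rangle=\prod_v\bigl(l,\kappa(R'_v)\bigr)_v\in\{\pm1\},
\]
where $(\ ,\ )_v$ is the product of the quadratic Hilbert symbols of the factors of $L\otimes k_v$. This is a form of the Cassels--Tate pairing. Its use to complete a descent goes back to Cassels; compare \cite{Cassels}.

\begin{theorem}
\label{thm:selmer}
The pairing is well defined, and its left kernel $N$ is $\nu(\Sel^2(E/B))$. We have
\[
\dim\Sel^2(E/B)-\dim E(B)[2]=\dim\Sel^\Psi+\dim N-2\dim K^\vee(k)-t .
\]
In particular, $\operatorname{rank}E(B)\leq2\dim\Sel^\Psi-2\dim K^\vee(k)-t$. The index of $\Sel^\Psi_0$ in $\Sel^\Psi$ is at most $2$, and it is $1$ unless $\Gal(F)$ is a subgroup of $A_5$ of order divisible by $4$.
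\end{theorem}
\begin{proof}
On $E_\omega[2]\subset\mu_2^3$, the Weil pairing is the restriction of the diagonal pairing. So the local Tate pairing on $\Lcal(k_v)$ is $(\ ,\ )_v$. By local duality \cite[Ch.~I, \S3]{MilneADT}, the image of $\kappa$ is its own annihilator. Let $j\colon H^1(-,K)\to H^1(-,A[2])$ be the natural map, which is adjoint to $\nu$. Then the annihilator of $W_v$ is $W_v^\perp=j^{-1}(\operatorname{im}\kappa)$. The corresponding Selmer group is $\Sel'=j^{-1}(\Sel^2(E/B))\subseteq H^1(k,K)$.

We use three standard consequences of Poitou--Tate duality \cite[(8.6.7), (8.6.10), (8.7.9)]{NSW}:
\begin{enumerate}
\item[(a)] the locally trivial subgroups of $H^2(k,K)$ and $H^1(k,K^\vee)$ are dual;
\item[(b)] an element of $\bigoplus_vH^1(k_v,K)/W_v^\perp$ comes from $H^1(k,K)$ if and only if it is orthogonal to $\Sel^\Psi$;
\item[(c)] $\dim\Sel^\Psi-\dim\Sel'=\dim K^\vee(k)-\dim K(k)+t$.
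\end{enumerate}

Let $\eta=\nu(l)\in\Sel^\Psi_0$, and choose local points $R_v$ with $\nu\kappa(R_v)=\eta_v$. Then $l/\kappa(R_v)=j(c_v)$ for some $c_v\in H^1(k_v,K)$. The class of $c_v$ modulo $W_v^\perp$ depends only on $l$, and it is zero for almost all $v$. The local pairing of $c_v$ with $\eta'_v$ is
\[
\bigl(l/\kappa(R_v),\kappa(R'_v)\bigr)_v=\bigl(l,\kappa(R'_v)\bigr)_v .
\]
So $\langle\eta,\eta'\rangle$ does not depend on the points $R'_v$. Changing $l$ changes $(c_v)$ by a global class, so by (b) it does not depend on $l$ either.

The lift $l$ can be changed into an element of $\Sel^2(E/B)$ exactly when $(c_v)$ is global modulo the groups $W_v^\perp$. By (b), this means that $\eta\in N$. We obtain an exact sequence
\[
0\to K(k)\to E(B)[2]\to K^\vee(k)\to\Sel'\to\Sel^2(E/B)\to N\to0,
\]
and (c) gives the formula.

The obstruction to lifting an element of $\Sel^\Psi$ to $\Lcal(k)$ is a locally trivial class in $H^2(k,K)$. By (a), it remains to bound the locally trivial subgroup of $\Hcal(k)$. If $(m,n)$ is locally trivial, then $m$ is a square, so the class is $(1,\pm1)$. This gives index at most $2$.

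Over an extension $k'$ of $k$, the class $(1,-1)$ is trivial exactly when $M\otimes k'$ has a factor of odd degree. The stabilizer of $\Pi\in\Sigma$ is a Frobenius group of order $20$, so a transposition has no fixed point on $\Sigma$. If $\Gal(F)$ contains a transposition, then Chebotarev's theorem gives a place where $(1,-1)$ is nontrivial. Otherwise, a Sylow $2$-subgroup of $\Gal(F)$ either lies in the group generated by a $4$-cycle or is a Klein four-group in $A_5$. In the first case it fixes some $\Pi$, whose orbit then has odd length, so $(1,-1)$ is trivial over $k$. The second case is the stated exception.
\end{proof}

\begin{remark}
The lifts $l$ may be found by any method, including a class group computation in $L$ that assumes GRH, because the equation $\nu(l)=\eta$ can be checked by extracting a square root in $M$. Outside the exceptional case, the only class group that must be certified in order to compute the $2$-Selmer rank is therefore that of $M$. If an odd prime has inertia group generated by a transposition, then it divides the discriminant of $M$ to the power $3$ and that of $L$ to the power $6$.
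\end{remark}

\section{Examples}
\label{section:examples}
Table~\ref{tab:kernels} lists the first cases of Theorem~\ref{thm:main}. The row $d=6$ is that of a genus $2$ curve with no assumption on its Weierstrass points. There $A$ is the product of $\Jac(C)$ with the restriction of scalars of an elliptic curve over an algebra of degree $15$.

\begin{table}[ht]
\centering
\caption{The kernel of $A\to\Jac(Z_\delta)$ for small $d$.}
\begin{tabular}{c|r|l|l}
$d$ & $g$ & $\dim V_{d-3},\dots,\dim V_2$ & $K(k^s)$\\
\hline
5 & 5 & $5$ & $(\ZZ/2)^5$\\
6 & 17 & $25,9$ & $(\ZZ/2)^{16}\times(\ZZ/4)^9$\\
7 & 49 & $84,49,14$ & $(\ZZ/2)^{35}\times(\ZZ/4)^{35}\times(\ZZ/8)^{14}$\\
8 & 129 & $238,174,84,20$ & $(\ZZ/2)^{64}\times(\ZZ/4)^{90}\times(\ZZ/8)^{64}\times(\ZZ/16)^{20}$
\end{tabular}
\label{tab:kernels}
\end{table}

\begin{example}[A kernel generated by one point]
The polynomial $F=X^d-X-1$ has Galois group $S_d$ over $\QQ$ and odd discriminant. Modulo each prime dividing the discriminant it has exactly one repeated root, which is double \cite[\S4.4]{Serre}. So Corollary~\ref{cor:one-point} applies for every $d\geq5$ and every $\delta$.

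For $d=5$ the discriminant is $19\cdot151$, and $F(6)=17\cdot457$. Thus $\delta=6-X$ is strongly ramified. The curve $Z_\delta$ has the rational point $\xi=1$, and the torsion subgroup of $J(\QQ)$ has order $2$. The least degree of an isogeny from $J$ to $\Res^B_\QQ E$ is $32$.

More generally, if $d=5$ and $\Gal(F)\supseteq A_5$, then $J$ is not $k$-isomorphic to $\Res^B_kE$ for any $\delta$. Indeed, $E(B)[2]=0$, while $J(k)[2]\neq0$ by Corollary~\ref{cor:graphs}.
\end{example}

\begin{example}[The hypotheses of the converse can be met in every degree]
The curve $E_0\colon y^2=x(x-1)(x-2)$ has potentially good reduction at $2$ and conductor $2^5$. By \cite[\S2]{ST}, the inertia group at $2$ acts on $E_0[\ell]$ through the same finite quotient for all odd $\ell$, and this quotient is a subgroup of $\mathrm{SL}_2(\FF_3)$. It is nonabelian, since the conductor exponent is odd, so it contains a quaternion group. Hence it stabilizes no line in $E_0[\ell]$. Potentially good reduction and the Galois module of $3$-torsion are unchanged by small perturbations. So no curve $2$-adically close to $E_0$, and no quadratic twist of such a curve, has an isogeny of odd prime degree over $\QQ_2$.

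Now suppose that $F\in\ZZ[X]$ has four roots in $\QQ_2$ sufficiently close to $0,2,3,6$. Their cross-ratio, in a suitable order, is close to $2$. So the corresponding $J_S$ has no isogeny of odd prime degree over $k_S\subset\QQ_2$. This condition on $F$ follows from a congruence modulo a power of $2$, and almost all monic integer polynomials of degree $d$ have Galois group $S_d$. Thus Theorem~\ref{thm:converse} applies to a positive proportion of these polynomials, for all strongly ramified $\delta$. Such $\delta$ exist by weak approximation at two split primes.
\end{example}

\begin{example}[Failure of the converse in general]
\label{ex:counter}
Let $F=X(X^2-1)(X^2-4)$ over $\QQ$. List the roots as $0,1,-1,2,-2$, and take
\[
\delta=(1,5,7,11,13),\qquad\delta'=(1,7,5,11,13).
\]
The curves $E_0$, $E_2$, and $E_{-2}$ of section~\ref{section:sextic} are the same for $\delta$ and $\delta'$. The substitution $x\mapsto-x$ identifies $E_{\pm1}$ for $\delta$ with $E_{\mp1}$ for $\delta'$. So the two varieties $A$ are isomorphic over $\QQ$.

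A $\QQ$-isomorphism $Z_\delta\to Z_{\delta'}$ would commute with the action of inertia at $5,7,11,13$ on the $2$-adic Tate modules. By Lemma~\ref{lem:inertia}, it would exchange $\sigma_1$ and $\sigma_{-1}$ and preserve $\sigma_2$ and $\sigma_{-2}$, hence also $\sigma_0$. It would then induce an automorphism of $\proj^1$ that fixes $0,2,-2$ and exchanges $1$ and $-1$. This is impossible, so the two curves are not isomorphic. The subgroup $K$ of Theorem~\ref{thm:main} therefore carries information that the variety $A$ alone does not.
\end{example}

\end{document}
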